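\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{observation}{Observation}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\LCE}{\ensuremath{\mathrm{LCE}}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Time-Space Trade-Off for Longest Common Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A \emph{longest common extension} (LCE) query asks how far two given suffixes of a read-only string of length $n$ agree. Bille, Gørtz, Knudsen, Lewenstein and Vildhøj proved that $\Oh(n/\tau)$ space suffices to answer such queries in $\Oh(\tau)$ time, for every $1\le\tau\le n$, and that the data structure can be built deterministically within the same space in $\Oh(n^{2+\eps})$ time. We give a short proof of this theorem, with construction time $\Oh(n^2)$. It rests on one greedy sampling rule and a one-line fact about periods.
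\end{abstract}

\section{Introduction}

For positions $i$ and $j$ of a string $T$ of length $n$, let $\LCE(i,j)$ be the number of characters that match when $T$ is read from $i$ and from $j$, up to the first mismatch. The \emph{LCE problem} asks for a small data structure that returns this number quickly. It has been a standard tool since its use in approximate string matching~\cite{LV}.

We assume that $T$ is read-only and count only the additional space. A suffix tree with nearest common ancestor (NCA) queries gives constant query time in linear space, and direct comparison gives linear time in constant space. Improving on~\cite{BGSV}, Bille et al.~\cite{BGKLV} obtained the whole range in between: $\Oh(n/\tau)$ space and $\Oh(\tau)$ time. Their proof runs an exponential search over unevenly sampled Karp--Rabin fingerprints, adds a second structure based on difference covers for long extensions, and then derandomizes the fingerprints.

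Later proofs sample positions according to the text around them, so that a long match soon reaches two sampled positions at the same offset. This is the approach of the partitioning sets of Birenzwige, Golan and Porat~\cite{BGP} and the synchronizing sets of Kempa and Kociumaka~\cite{KK}; see also~\cite{KRRW,EK}. Synchronizing sets give the simplest earlier proof that we know. There, each position is labelled by a substring of fixed length. Such labels repeat at short distances in periodic regions, so the proof must set these regions aside, count their boundaries, give the boundaries priority in the sampling, and relate the gaps in the sample to the regions. The deterministic construction also uses linear working space. Kosolobov and Sivukhin~\cite{KS} reach $\Oh(n/\tau)$ working space for $\tau=\Oh(n/\log^2 n)$, by a fast but much more involved algorithm that combines deterministic coin tossing with recompression.

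\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\setlength{\tabcolsep}{6pt}
\begin{tabular}{|c|c|c|l|}
\hline
\multicolumn{2}{|c|}{\textbf{Preprocessing}} & \textbf{Trade-off} & \textbf{Reference}\\ \cline{1-2}
Space & Time & \textbf{range} & \\ \hline
$n/\tau$ & $n^{2+\eps}$ & $1\le\tau\le n$ & \cite{BGKLV}\\
$n$ & $n$ & $1\le\tau\le n$ & follows from \cite{KK}\\
$n/\tau$ & $n\log_{n/\tau}n$ & $\tau=\Oh(n/\log^2n)$ & \cite{KS}\\
$n/\tau$ & $n^2$ & $1\le\tau\le n$ & Theorem~\ref{thm:main}\\ \hline
\end{tabular}
\medskip
\caption{Deterministic solutions with $\Oh(n/\tau)$ space and $\Oh(\tau)$ query time. The constant $\eps>0$ is arbitrary.}\label{tab:results}
\end{table}

\paragraph{Our Results}
We reprove the theorem of~\cite{BGKLV} in its deterministic form, including the small-space construction. For every $1\le\tau\le n$ we obtain:
\begin{itemize}
\item a data structure of $\Oh(n/\tau)$ words that answers every query correctly in $\Oh(\tau)$ worst-case time, and
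\item a deterministic algorithm that builds it in $\Oh(n^2)$ time and $\Oh(n/\tau)$ space.
\end{itemize}
Table~\ref{tab:results} compares these bounds with earlier ones. Randomization allows faster preprocessing~\cite{BGKLV,GK,BGP}, and we do not reprove those preprocessing times.

The main simplification is to use labels of variable length: we read from each position until the string read so far has no short period. Nearby positions then have different labels in \emph{every} text, so the sampling has no periodic case. Periodicity enters the query only through its last line, which takes the minimum of two numbers. The second simplification is to measure progress by the number of blocks that contain no sample. This makes the analysis a direct count, and it lets the sampling algorithm run with the sample as its only state.

Several ingredients are borrowed. Scanning to a common sampled position comes from~\cite{BGP,KK}, and letting the first chosen label decide a window is the principle of minimizers~\cite{SWA,RHHMY}. Our greedy rule adapts the deterministic construction of~\cite{Koc,KK}, which also selects one class of active positions at a time by averaging. Storing where a period ends, once per block, is how~\cite{BGKLV} handles nearby indices, and extending a string until its period breaks is an old device in pattern matching. We have not seen that device used to define the labels for sampling, nor the greedy selection carried out in small space.

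\paragraph{Preliminaries}
We work on a RAM with $\Theta(\log n)$-bit words, and characters are integers between $0$ and $n^{\Oh(1)}$. Let $[m]=\{0,\ldots,m-1\}$. Strings are indexed from $0$, and $T[a..b]=T[a]\cdots T[b]$. A positive integer $p$ is a \emph{period} of $X$ if $X[k]=X[k-p]$ whenever $p\le k<|X|$.

Queries with $i=j$ are trivial, so we assume $i\ne j$. We pad the input by setting $T[x]=-x$ for $x\ge n$. Each padding character occurs only once, needs no storage, and changes no answer. Counting fewer than $\tau$ of them as input, we may assume that $\tau$ divides $n$. We split $[n]$ into $n/\tau$ \emph{blocks} of $\tau$ consecutive positions.

We use two classical tools, both deterministic. The second is needed only for preprocessing.
\begin{enumerate}
\item A rooted tree with $m$ nodes can be preprocessed in $\Oh(m)$ time and space to answer NCA queries in constant time~\cite{HT}.
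\item For read-only strings $P$ and $X$, and with $\Oh(1)$ words of space, one can report all occurrences of $P$ in $X$ in $\Oh(|P|+|X|)$ time, and find the smallest period of $P$ in $\Oh(|P|)$ time~\cite{Cro}.
\end{enumerate}

\section{Sampling Positions}\label{sec:sampling}

In this section we give each position a label, called its key. We then choose at most $4n/\tau$ positions so that any two equal sequences of $2\tau$ consecutive keys are sampled at a common offset.

\subsection{Keys}

Call a string \emph{plain} if it is shorter than $2\tau$ or has a period $p\le\tau$. Every substring of a plain string is plain. The following standard calculation shows that a long plain string can be continued in only one way.

\begin{observation}\label{obs:unique}
If $|X|\ge2\tau$, and $c,d$ are characters such that $Xc$ and $Xd$ are both plain, then $c=d$.
\end{observation}
\begin{proof}
Let $m=|X|$, and let $p,q\le\tau$ be periods of $Xc$ and $Xd$, respectively. Then $c=X[m-p]=X[m-p-q]=X[m-q]=d$. \qed
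\end{proof}

The \emph{key} of a position $x\in[n]$ is the shortest string
\[
K(x)=T[x..e(x)]
\]
that starts at $x$ and is not plain. It exists, with $e(x)\le3n$, because $T[x..3n]$ is longer than $2\tau$ and ends with a character that occurs nowhere else. For example, if $\tau=2$ and $T=\mathtt{abababca}$, the keys of positions $0$, $2$ and $4$ are $\mathtt{abababc}$, $\mathtt{ababc}$ and $\mathtt{abca}$.

Two facts are immediate from the definition. For $z\ge x$, the string $T[x..z]$ is plain exactly when $z<e(x)$. Also, $K(y)=K(x)$ exactly when $K(x)$ occurs at position $y$. The analysis of the sampling needs only the next property.

\begin{observation}\label{obs:distinct}
The positions of a block have pairwise different keys.
\end{observation}
\begin{proof}
A string that occurs at both $x$ and $x+p$, where $1\le p\le\tau$, has period $p$. It is therefore plain, so it is not a key. \qed
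\end{proof}

\subsection{The Sampling Algorithm}

We grow a set $S\subseteq[n]$ of \emph{sampled} positions. A block is \emph{empty} if it contains no sampled position. A position is \emph{free} if its block is empty, and \emph{active} if its block or an adjacent block is empty. Thus free positions are active, and there are at most three times as many active positions as free ones. Both sets can only shrink as $S$ grows.

Algorithm~\ref{alg:sample} samples all active positions with a given key, provided that at least a quarter of them are free. We call one execution of lines~\ref{line:collect}--\ref{line:add} a \emph{trial}, and one complete run of the \textbf{for}-loop a \emph{pass}.

\begin{algorithm}[ht]
\caption{Choosing the sampled positions}\label{alg:sample}
\begin{algorithmic}[1]
\State $S\gets\emptyset$
\While{some block is empty}
  \For{$x=0,\ldots,n-1$}
    \If{$x$ is free}
      \State $C\gets\{y\in[n]\mid y\text{ is active and }K(y)=K(x)\}$\label{line:collect}
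      \If{at least $|C|/4$ positions of $C$ are free}
        \State $S\gets S\cup C$\label{line:add}
      \EndIf
    \EndIf
  \EndFor
\EndWhile
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

\begin{lemma}\label{lem:sample}
Algorithm~\ref{alg:sample} has the following properties.
\begin{enumerate}
\item[(a)] At all times $|S|\le4n/\tau$.
\item[(b)] It stops after at most $4n$ trials.
\item[(c)] Let $0\le i,j\le n-2\tau$, and suppose that $K(i+\delta)=K(j+\delta)$ for all $\delta\in[2\tau]$. Then for some $\delta\in[2\tau]$, the final set $S$ contains both $i+\delta$ and $j+\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The positions of $C$ lie in different blocks by Observation~\ref{obs:distinct}. Hence adding $C$ to $S$ lowers the number of empty blocks by at least $|C|/4$. This number starts at $n/\tau$.

\smallskip
(b) Let $F$ and $A$ be the sets of free and active positions before a pass, and let $F'$ be the set of free positions after it. Take any key $K$ of a position $x\in F'$. The pass made a trial at $x$, and that trial added nothing, since otherwise $x$ would be sampled. At that moment, fewer than a quarter of the active positions with key $K$ were free. As the free and active sets only shrink,
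\[
|\{y\in F'\mid K(y)=K\}|\;\le\;\tfrac14\,|\{y\in A\mid K(y)=K\}|\;.
\]
Summing over these keys gives $|F'|\le\frac14|A|\le\frac34|F|$. The pass makes at most $|F|$ trials, so the algorithm stops after at most $\sum_{k\ge0}(3/4)^kn=4n$ trials.

\smallskip
(c) A window of $2\tau$ consecutive positions contains a whole block, and lies within that block and its neighbours. So a window without samples consists of active positions, and at the end every window contains a sample. Consider the first set $C$ added to $S$ that meets one of the windows starting at $i$ and $j$. By symmetry, suppose that $i+\delta\in C$ with $\delta\in[2\tau]$. Just before this addition, the window at $j$ had no samples, so $j+\delta$ was active. It has the same key as $i+\delta$, so it also belongs to $C$. \qed
\end{proof}

\section{Deterministic Trade-Off}\label{sec:tradeoff}

We now turn the set $S$ into an LCE data structure. A query scans $5\tau$ characters, looking for a mismatch or a pair of sampled positions. If it finds neither, the answer is determined by where two keys end.

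\subsection{The Data Structure}

We store three things.
\begin{enumerate}
\item The compacted trie of the strings $T[x..n]$ for $x\in S$, prepared for NCA queries. Edge labels are pointers into $T$, and each node records the length of the string it spells.
\item For each block, the sorted list of its sampled positions, each with a pointer to its leaf in the trie.
\item For each block, the value $e(x)$ at its first position $x$.
\end{enumerate}
For distinct $x,y\in S$, the length recorded at the NCA of their leaves is $\LCE(x,y)$.

\subsection{Answering a Query}

Algorithm~\ref{alg:query} is the entire query procedure.

\begin{algorithm}[ht]
\caption{Answering $\LCE(i,j)$ for $i\ne j$}\label{alg:query}
\begin{algorithmic}[1]
\For{$\delta=0,\ldots,5\tau-1$}
  \If{$T[i+\delta]\ne T[j+\delta]$}
    \State \Return $\delta$
  \EndIf
  \If{$i+\delta\in S$ and $j+\delta\in S$}
    \State \Return $\delta+\LCE(i+\delta,j+\delta)$ \Comment{One NCA query}
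  \EndIf
\EndFor
\State $a\gets(\lceil i/\tau\rceil+2)\tau$, \quad $b\gets(\lceil j/\tau\rceil+2)\tau$
\State \Return $\min\{e(a)-i,\;e(b)-j\}$
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

The space is $\Oh(n/\tau)$ by Lemma~\ref{lem:sample}(a). The scan visits at most six blocks on each side. We test membership in $S$ by stepping through their lists, which have at most $\tau$ entries each. Hence a query takes $\Oh(\tau)$ time.

\begin{lemma}\label{lem:query}
Algorithm~\ref{alg:query} returns $\ell=\LCE(i,j)$.
\end{lemma}

\begin{proof}
An answer returned inside the loop is correct, because the preceding $\delta$ characters have matched. Suppose that the loop ends without returning. Then $\ell\ge5\tau$. Padding characters match nothing, so $i,j\le n-5\tau$. Moreover,
\[
i+2\tau\le a<i+3\tau\qquad\text{and}\qquad j+2\tau\le b<j+3\tau\;,
\]
so $a$ and $b$ are first positions of blocks, and $e(a)$ and $e(b)$ are stored.

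No sampled pair was found, so Lemma~\ref{lem:sample}(c) gives a $\delta\in[2\tau]$ with $K(i+\delta)\ne K(j+\delta)$. The string
\[
T[i+\delta..i+\ell-1]=T[j+\delta..j+\ell-1]
\]
is then plain, since otherwise its shortest non-plain prefix would be the key of both positions. Its suffixes $T[a..i+\ell-1]$ and $T[b..j+\ell-1]$ are plain too, and so
\[
e(a)-i\ge\ell\qquad\text{and}\qquad e(b)-j\ge\ell\;.
\]

Suppose that both inequalities are strict. Then $T[a..i+\ell]$ and $T[b..j+\ell]$ are plain, and so are their suffixes $X\,T[i+\ell]$ and $X\,T[j+\ell]$, where
\[
X=T[i+3\tau..i+\ell-1]=T[j+3\tau..j+\ell-1]\;.
\]
Since $|X|=\ell-3\tau\ge2\tau$, Observation~\ref{obs:unique} gives $T[i+\ell]=T[j+\ell]$, contrary to the definition of $\ell$. Hence the returned minimum equals $\ell$. \qed
\end{proof}

\subsection{Preprocessing}\label{sec:preprocessing}

It remains to build the structure in $\Oh(n^2)$ time and $\Oh(n/\tau)$ space.

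\subsubsection{Keys}
Any single value $e(x)$ can be found in $\Oh(n)$ time and constant space. Compute the smallest period $p$ of $T[x..x+2\tau-1]$. If $p>\tau$, this string is the key. Otherwise, scan to the first $z\ge x+2\tau$ with $T[z]\ne T[z-p]$. The string $T[x..z-1]$ is plain, and it stays plain when $T[z-p]$ is appended. By Observation~\ref{obs:unique}, $T[x..z]$ is not plain, so $e(x)=z$. The $n/\tau$ stored values therefore take $\Oh(n^2/\tau)$ time.

\subsubsection{Sampled Positions}
We run Algorithm~\ref{alg:sample}, keeping $S$ in the lists of the blocks. Whether a position is free or active is decided in constant time by checking whether at most three lists are empty. In a trial we compute $e(x)$, search for $K(x)$ in $T[0..3n]$ in constant space, and keep the occurrences that start at active positions. These form $C$, which has at most one position per block. Inserting them into the lists costs $\Oh(\tau)$ each.

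A trial thus takes $\Oh(n)$ time. Each pass makes at least one trial and spends $\Oh(n)$ time outside its trials. By Lemma~\ref{lem:sample}(a) and (b), the total is $\Oh(n^2)$ time and $\Oh(n/\tau)$ space.

\subsubsection{The Trie}
We insert the sampled suffixes one by one, walking down from the root and keeping the children of each node in a list. An insertion matches $\Oh(n)$ characters and inspects each of the $\Oh(n/\tau)$ edges at most once. Building the trie and preparing it for NCA queries therefore takes $\Oh(n^2/\tau)$ time and $\Oh(n/\tau)$ space.

\medskip
This completes the proof of the trade-off.

\begin{theorem}\label{thm:main}
Let $T$ be a read-only string of length $n$, and let $1\le\tau\le n$ be an integer. There is a data structure of $\Oh(n/\tau)$ words that answers every LCE query on $T$ in $\Oh(\tau)$ worst-case time. A deterministic algorithm builds it in $\Oh(n^2)$ time with $\Oh(n/\tau)$ words of working space.
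\end{theorem}

\end{document}
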